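\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Light tails in distance-regular graphs with triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juri\v{s}i\'{c}, Terwilliger and \v{Z}itnik proposed a conjectural list of the distance-regular graphs with a light tail. Koolen and Qiao settled the case of the eigenvalue $-\frac{k}{a_1+1}$ for $2$-bounded graphs. We remove the boundedness assumption, up to one explicit family of intersection arrays of diameter five, and we prove the whole conjecture for diameter at least six:\\
{\bf Theorem.} A distance-regular graph with diameter $D\geq 6$ and $a_1\neq 0$ that has a light tail is the Johnson graph $J(2D,D)$, the halved $2D$-cube, the halved $(2D+1)$-cube, or a Hermitian dual polar graph $^2A_{2D-1}(r)$.
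\end{abstract}

\section{Introduction}

Notation is explained in Section 2 and follows \cite{BCN}. A minimal idempotent $E$ of a distance-regular graph $\Gamma$ is a \emph{light tail} when $E\circ E$ is a linear combination, with non-zero coefficients, of $E_0$ and exactly one other minimal idempotent. According to a conjecture of Juri\v{s}i\'{c}, Terwilliger and \v{Z}itnik \cite{JTZ} (see also \cite{DKT,KQ}), a graph with diameter $D\geq3$ can have a light tail only in the following cases:
\begin{enumerate}
\item $a_1=0$;
\item it is antipodal and $D=3$;
\item it is tight;
\item it is the halved $(2D+1)$-cube;
\item it is a dual polar graph $^2A_{2D-1}(r)$.
\end{enumerate}

The eigenvalue $-1$ was dealt with in \cite{JTZ}. Koolen and Qiao \cite[Theorem 1.1]{KQ} proved that a non-bipartite \emph{$2$-bounded} graph with $D\geq 3$ and a light tail for the eigenvalue $-\frac{k}{a_1+1}$ is $^2A_{2D-1}(r)$. Their later characterizations of dual polar graphs \cite{QK} do not mention light tails in their hypotheses, but they retain $2$-boundedness. Our first result drops this assumption.

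\begin{theorem}\label{main1}
Let $\Gamma$ be a non-bipartite distance-regular graph with valency $k\geq3$ and diameter $D\geq3$, and put $s=a_1+1$. If $\Gamma$ has a light tail corresponding to the eigenvalue $-k/s$, then one of the following holds:
\begin{enumerate}[(i)]
\item $s$ is a prime power and $\Gamma$ is the dual polar graph $^2A_{2D-1}(s)$;
\item $D=5$, $s$ is odd, and $\Gamma$ is an antipodal $2$-cover with intersection array
\[
\{s(t+1),\,st,\,b_2,\,c,\,1;\ 1,\,c,\,b_2,\,st,\,s(t+1)\},
\]
where $1\leq c\leq s^2$, $t=s(s^2+s+1-c)$ and $b_2=\frac12(s+1)^2(s^2+1-c)$.
\end{enumerate}
\end{theorem}

A graph as in (ii) is not $2$-bounded, so this contains the theorem of Koolen and Qiao. Our second result makes no assumption on the eigenvalue either.

\begin{theorem}\label{main2}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq6$ and $a_1\neq0$. If $\Gamma$ has a light tail, then $\Gamma$ is the Johnson graph $J(2D,D)$, the halved $2D$-cube, the halved $(2D+1)$-cube, or a dual polar graph $^2A_{2D-1}(r)$, where $r$ is a prime power.
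\end{theorem}

All these graphs are known to have a light tail, and the first two are tight \cite{JKT}. Thus the conjecture is true for $D\geq6$, and its tight case is made explicit. We do not settle the conjecture for $3\le D\le 5$, and we have not been able to exclude case (ii) of Theorem \ref{main1}.

Two related classifications start from different hypotheses. Koolen, Abdullah, Gebremichel and Lee \cite{KAGL} classify the $1$-homogeneous graphs with $D\geq5$, $a_1\neq0$ and $c_2\geq2$, apart from regular near polygons and graphs whose valency is bounded in terms of $b_1/(\theta_1+1)$. Lansdown et al.\ \cite{LMMST} determine when a $Q$-polynomial idempotent yields a spherical $5$-design. We assume neither $1$-homogeneity nor the $Q$-polynomial property.

The paper is arranged as follows. Section 2 fixes notation and lists the results that we quote. Section 3 describes the local structure forced by a light tail. Section 4 treats negative eigenvalues and proves Theorem \ref{main1}. Section 5 treats positive eigenvalues and proves Theorem \ref{main2}.

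\section{Preliminaries and definitions}

Graphs are finite and simple. Let $\Gamma$ be a distance-regular graph with vertex set $V$, distance function $d$, diameter $D$, valency $k$ and intersection numbers $a_i,b_i,c_i$. Its distance matrices are $A_0,A=A_1,\ldots,A_D$, and its eigenvalues are $k=\theta_0>\theta_1>\cdots>\theta_D$, with minimal idempotents $E_0,\ldots,E_D$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. The \emph{local graph} at $x$ is the subgraph induced on $\Gamma(x)$. A \emph{$\mu$-graph} is the subgraph induced on $\Gamma(x)\cap\Gamma(y)$, where $d(x,y)=2$. The graph is \emph{antipodal} if being at distance $0$ or $D$ is an equivalence relation; it is an antipodal \emph{$2$-cover} if the classes have size two.

Let $\theta$ be an eigenvalue with multiplicity $m$ and minimal idempotent $E$. Its \emph{standard sequence} is given by $u_0=1$, $u_1=\theta/k$ and
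\begin{equation}\label{rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\qquad(1\leq i\leq D),
\end{equation}
where $b_D=0$. In particular,
\begin{equation}\label{u12}
b_1(u_1-u_2)=(1-u_1)(\theta+1).
\end{equation}
The matrix $\frac{|V|}{m}E$ is the Gram matrix of unit vectors $\hat x\in\mathbb R^m$ $(x\in V)$, which satisfy
\[
\ip{\hat x}{\hat y}=u_{d(x,y)},\qquad \sum_{z\sim x}\hat z=\theta\hat x,\qquad \sum_{x\in V}\hat x\hat x^T=\frac{|V|}{m}I .
\]
The standard sequence of $\theta_1$ is strictly decreasing \cite[Chapter 13]{G}, and $\theta_1>0$ if $D\geq3$. The eigenvalue of a light tail is never $k$.

We need the following four results.

\begin{lemma}[\cite{JTZ}]\label{minus1}
If $k\geq3$, $D\geq3$ and $\Gamma$ has a light tail corresponding to $-1$, then $\Gamma$ is antipodal and $D=3$.
\end{lemma}

\begin{lemma}[{\cite[Theorems 4.4.3 and 4.4.11]{BCN}}]\label{terw}
Let $D\geq3$.
\begin{enumerate}[(i)]
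\item All eigenvalues of a local graph are at least $-1-\frac{b_1}{\theta_1+1}$.
\item If $\theta_1=b_1-1$, $c_2\geq2$ and $D\geq5$, then $\Gamma$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Theorems 9.4.4 and 9.4.7]{BCN}}]\label{dual}
Let $D\geq 3$, and let $\Gamma$ be locally a disjoint union of cliques of size $s\geq2$. If $c_i=\frac{s^{2i}-1}{s^2-1}$ and $a_i=(s-1)c_i$ for $1\leq i\leq D$, then $s$ is a prime power and $\Gamma$ is $^2A_{2D-1}(s)$.
\end{lemma}

\begin{lemma}[{Claw bound, \cite{N}, \cite[Theorem 8.6.3]{BVM}}]\label{claw}
Let $\Delta$ be a primitive strongly regular graph with parameter $\mu$ and integral restricted eigenvalues $\eta>0$ and $-n<0$. If $\eta>\frac12n(n-1)(\mu+1)-1$, then $\Delta$ is a Latin square graph, with $\mu=n(n-1)$, or a Steiner graph, with $\mu=n^2$.
\end{lemma}

In both cases of Lemma \ref{claw}, $\Delta$ is the point graph of a partial geometry with $n$ lines through each point and $\eta+\alpha+1$ points on each line, where $\alpha=\mu/n$. A point outside a line is adjacent to exactly $\alpha$ points of that line.

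\section{The local structure}

Throughout this section, $\Gamma$ has diameter $D\geq3$ and $a:=a_1>0$, and $E$ is a light tail with eigenvalue $\theta\neq-1$, multiplicity $m$ and standard sequence $(u_i)$. Then $|u_1|<1$, and $u_1\neq u_2$ by (\ref{u12}). Let $F\neq E_0$ be the other minimal idempotent occurring in $E\circ E$, and let $\theta'$ be its eigenvalue.

Much of this section is a vector form of results in \cite{JTZ}, where it is shown that $\Gamma$ is locally strongly regular and nearly $1$-homogeneous. We include the short proofs.

\begin{lemma}\label{frame}
The standard sequence of $\theta'$ is $\big(\frac{mu_i^2-1}{m-1}\big)_i$. With $\Lambda=(k-\theta')/m>0$ we have $\Lambda+\theta'=ku_1^2$, and for every vertex $x$,
\begin{equation}\label{tf}
\sum_{z\sim x}\hat z\hat z^T=\Lambda I+\theta'\hat x\hat x^T .
\end{equation}
\end{lemma}

\begin{proof}
Put $M_x=\hat x\hat x^T-\frac1mI$. The matrix with entries $\mathrm{tr}(M_xM_y)=\ip{\hat x}{\hat y}^2-\frac1m$ is a combination of $E_0$ and $F$ with zero row sums, so it is a multiple of $F$. This gives the standard sequence. It also shows that $\sum_{z\sim x}M_z-\theta'M_x$ is orthogonal to every $M_y$ in the trace inner product. As this matrix lies in the span of the $M_y$, it is zero, which is (\ref{tf}). Evaluating the quadratic form (\ref{tf}) at $\hat x$ gives $\Lambda+\theta'=ku_1^2$.
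\end{proof}

Define
\[
\eta=\frac{au_1}{1+u_1},\qquad \zeta=-\frac{1-u_2}{u_1-u_2}=-1-\frac{b_1}{\theta+1}.
\]

\begin{lemma}\label{local}
We have $\Lambda=(\eta-\zeta)(u_1-u_2)$, and for adjacent vertices $x,y$,
\begin{equation}\label{edge}
\sum_{z\in\Gamma(x)\cap\Gamma(y)}\hat z=\eta(\hat x+\hat y).
\end{equation}
Each local graph is strongly regular, possibly disconnected, with parameters $(k,a,\lambda,\mu)$ and restricted eigenvalues $\eta,\zeta$, where $\mu=a+\eta\zeta$ and $\lambda=\mu+\eta+\zeta$.
\end{lemma}

\begin{proof}
Applying (\ref{tf}) to $\hat y$ gives
\[
(1-u_2)\hat y+(u_1-u_2)\sum_{z\in\Gamma(x)\cap\Gamma(y)}\hat z+u_2\theta\hat x=\Lambda\hat y+\theta'u_1\hat x .
\]
So the sum in (\ref{edge}) lies in the span of $\hat x$ and $\hat y$. It has inner product $au_1$ with both, and (\ref{edge}) follows. Comparing coefficients of $\hat y$ gives the value of $\Lambda$.

Now take the inner product of (\ref{edge}) with $\hat y'$, where $y'\in\Gamma(x)\setminus\{y\}$. Write $\mu$ or $\lambda$ for the number of common neighbours of $x,y,y'$, according as $y'\not\sim y$ or $y'\sim y$. Then
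\[
\mu u_1+(a-\mu)u_2=\eta(u_1+u_2),\qquad 1+\lambda u_1+(a-1-\lambda)u_2=2\eta u_1 .
\]
These equations give the stated values of $\mu$ and $\lambda$. The local graph is neither complete nor edgeless, so both roots $\eta,\zeta$ of $X^2-(\lambda-\mu)X-(a-\mu)$ are eigenvalues.
\end{proof}

\begin{lemma}\label{kappa}
If $\theta\geq0$, then $\theta=\theta_1$. If $\theta<0$, then $(-1)^iu_i>0$ for all $i$.

Let $1\leq i\leq D$, $x\sim y$, $d(w,y)=i-1$ and $d(w,x)=i$. The number $\kappa_i=|\Gamma(x)\cap\Gamma(y)\cap\Gamma_{i-1}(w)|$ depends only on $i$, and
\begin{equation}\label{kap}
(a-\eta-\kappa_i)u_i=(\eta-\kappa_i)u_{i-1}.
\end{equation}
Moreover, $0=\kappa_1\leq\kappa_2=\mu\leq\kappa_3\leq\cdots\leq\kappa_D\leq a$, and $\kappa_i+\kappa_j\leq a$ whenever $i+j\leq D+1$.
\end{lemma}

\begin{proof}
For each triple $x,y,w$, equation (\ref{kap}) is the inner product of (\ref{edge}) with $\hat w$. If $\theta\geq0$, then Lemma \ref{terw}(i), applied to the local eigenvalue $\zeta$, gives $\theta=\theta_1$. If $\theta<0$, then $\eta<0$, and (\ref{kap}) shows that the $u_i$ are non-zero and alternate in sign. In both cases $u_{i-1}\neq u_i$, so (\ref{kap}) determines $\kappa_i$.

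Replacing $w$ by a neighbour in $\Gamma_{i+1}(x)$ shows that $\kappa_i\leq\kappa_{i+1}$. If $i+j\leq D+1$, extend a geodesic from $w$ through $y$ and $x$ to a vertex $w'$ with $d(x,w')=j-1$ and $d(w,w')=i+j-1$. No vertex lies in both $\Gamma_{i-1}(w)$ and $\Gamma_{j-1}(w')$, so $\kappa_i+\kappa_j\leq a$.
\end{proof}

\section{Characterization of the Hermitian dual polar graphs}

We keep the setting of Section 3 and assume that $\theta<0$. Put $n=-\eta>0$ and $s=-1/u_1>1$, so that $a=n(s-1)$. By (\ref{kap}),
\[
q_i:=-\frac{u_i}{u_{i+1}}=\frac{a+n-\kappa_{i+1}}{n+\kappa_{i+1}}\qquad(0\leq i\leq D-1).
\]
In this notation, Lemma \ref{kappa} says that
\begin{equation}\label{qmon}
s=q_0\geq q_1\geq\cdots\geq q_{D-1}\geq\frac1s,\qquad q_iq_j\geq1\quad\text{if }i+j\leq D-1 .
\end{equation}

The next inequality is our replacement for boundedness. The vectors $C$ and $P$ in its proof are those of Terwilliger's balanced set condition \cite{T}, used also in \cite{L,DV,QK}. Here we pair $C$ with a second vector $B$, because $\ip CB$ can be computed without any structural assumption.

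\begin{lemma}\label{key}
If $D\geq4$, then
\begin{equation}\label{keyineq}
s(q_2+1)<(q_1+1)\Big(q_2+\frac1{q_1q_3}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $d(x,y)=3$. Let $C_x$ and $B_x$ be the averages of $\hat z$ over $\Gamma(x)\cap\Gamma_2(y)$ and over $\Gamma(x)\cap\Gamma_4(y)$, respectively. Define $C_y,B_y$ by exchanging $x$ and $y$. Apply (\ref{tf}) to $\hat y$ and subtract $u_3\sum_{z\sim x}\hat z$. This gives
\[
c_3(u_2-u_3)C_x+b_3(u_4-u_3)B_x=\Lambda\hat y+(\theta'-\theta)u_3\hat x .
\]
Put $C=C_x-C_y$, $B=B_x-B_y$ and $P=\hat x-\hat y\neq0$. Then $c_3(u_2-u_3)C+b_3(u_4-u_3)B$ is a multiple of $P$, and both coefficients are positive. Hence the components of $C$ and $B$ orthogonal to $P$ have non-positive inner product, that is,
\[
\ip CB\ip PP\leq\ip CP\ip BP .
\]

A vertex of $\Gamma(x)\cap\Gamma_2(y)$ is at distance $2$ from every vertex of $\Gamma(x)\cap\Gamma_4(y)$, and at distance $3$ from every vertex of $\Gamma(y)\cap\Gamma_4(x)$. Therefore $\ip CB=2(u_2-u_3)$. Also $\ip PP=2(1-u_3)$, $\ip CP=2(u_1-u_2)$ and $\ip BP=2(u_1-u_4)$. So
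\[
(u_2-u_3)(1-u_3)\leq(u_1-u_2)(u_1-u_4).
\]
Multiplying by $sq_2/u_2>0$ and using $1-u_3>1$ gives (\ref{keyineq}).
\end{proof}

\begin{lemma}\label{end}
If $q_{D-1}<\frac2{s-1}$, then $|u_D|=1$ and $\Gamma$ is antipodal. If in addition $D$ is odd, then $\Gamma$ is a $2$-cover.
\end{lemma}

\begin{proof}
Let $d(w,x)=D$. Suppose that $x$ has a neighbour $y\in\Gamma_D(w)$, and let $\nu=|\Gamma(x)\cap\Gamma(y)\cap\Gamma_{D-1}(w)|$. By (\ref{edge}), $\nu u_{D-1}+(a-\nu)u_D=-2nu_D$, that is, $\nu(q_{D-1}+1)=n(s+1)$. As $\nu\leq n(s-1)$, we get $q_{D-1}\geq\frac2{s-1}$, a contradiction.

So $a_D=0$, and $u_{D-1}=u_1u_D$ by (\ref{rec}). Evaluating (\ref{tf}) at $\hat w$ gives
\[
\Lambda+\theta'u_D^2=ku_1^2u_D^2=(\Lambda+\theta')u_D^2,
\]
whence $|u_D|=1$. By (\ref{qmon}) the sequence $\log|u_i|$ is convex, so $|u_i|<1$ for $0<i<D$. If $D$ is even, then $\hat x=\hat y$ exactly when $d(x,y)\in\{0,D\}$. If $D$ is odd, then $x\mapsto\hat x$ is injective and maps $\Gamma_D(x)$ to $-\hat x$. The lemma follows.
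\end{proof}

\begin{proposition}\label{conn}
If $\mu>0$ and $D\geq4$, then $D=4$ and $\Gamma$ is antipodal.
\end{proposition}

\begin{proof}
We have $\zeta=(a-\mu)/n\leq s-1$ and $\lambda=\mu-n+\zeta\geq0$, so $n\leq\mu+s-1$. If $\mu<n/s$, this gives $n<s$, and hence $\mu<1$, which is impossible. Thus $\mu\geq n/s$ and
\[
q_1+1=\frac{n(s+1)}{n+\mu}\leq s .
\]
Now (\ref{keyineq}) yields $s<\frac{q_1+1}{q_1q_3}$. If $D\geq5$, then $q_1q_3\geq1$ and we obtain $s<q_1+1$, a contradiction. So $D=4$. Since $q_1\geq1$ by (\ref{qmon}), we find $q_3<2/s$, and Lemma \ref{end} applies.
\end{proof}

If $\mu=0$, the local graphs are disjoint unions of cliques, so $\eta=-1$, $\zeta=a$ and $\theta=-\frac{k}{a+1}$. Conversely, this value of $\theta$ gives $\eta=-1$, $\zeta=a$ and $\mu=0$.

Assume from now on that $\mu=0$. Then $s=a+1$ and $T:=k/s=-\theta$ are integers. Put $t=T-1$ and $\gamma_i=\kappa_{i+1}+1\in\{1,\ldots,s\}$. We have
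\[
q_i=\frac{s+1-\gamma_i}{\gamma_i},\qquad q_0=q_1=s,
\]
and Lemmas \ref{frame} and \ref{local} give
\[
\Lambda=\frac{s+1}s,\qquad\theta'=\frac ts-1,\qquad m=(s-1)T+1 .
\]
For $d(w,x)=i$ and any real number $\xi$, equation (\ref{tf}) shows that
\[
\sum_{z\sim x}\big(\ip{\hat z}{\hat w}-u_i\big)\big(\ip{\hat z}{\hat w}-\xi\big)=\frac{s+1}s\big(1+tu_i^2+sTu_i\xi\big).
\]
Take $\xi=u_{i+1}$ if $1\le i<D$, and $\xi=u_{D-1}$ if $i=D$. Dividing by $u_i^2$, we obtain
\begin{align}
c_i(q_{i-1}+1)\Big(q_{i-1}-\frac1{q_i}\Big)&=\frac{s+1}s\Big(u_i^{-2}+t-\frac{sT}{q_i}\Big)\qquad(1\leq i<D),\label{ci}\\
u_D^{-2}+t&=sTq_{D-1}.\label{last}
\end{align}
For $i=2$, equation (\ref{ci}) reads
\begin{equation}\label{c2}
c_2s(sq_2-1)=q_2(s^4+t)-sT .
\end{equation}

The case $\gamma_2=1$ is essentially that of \cite{KQ}. The following short proof uses the method of \cite{QK}.

\begin{lemma}\label{g1}
If $\gamma_2=1$, then $\Gamma$ is $^2A_{2D-1}(s)$.
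\end{lemma}

\begin{proof}
Here $q_2=s$, and (\ref{c2}) gives $c_2=s^2+1$. Let $d(x,y)=2$. As $\mu=0$, the set $\Gamma(x)\cap\Gamma(y)$ is a coclique. So the vector $s(\hat x+\hat y)+\sum_{z\in\Gamma(x)\cap\Gamma(y)}\hat z$ has squared length
\[
2(s^2+1)-4c_2+c_2\Big(1+\frac{c_2-1}{s^2}\Big)=0 .
\]
Take its inner product with $\hat w$, where $d(w,x)=i-1$ and $d(w,y)=i+1$. This gives $s(u_{i-1}+u_{i+1})+(s^2+1)u_i=0$ for $1\leq i<D$, so $u_i=(-1/s)^i$ for all $i$. By (\ref{rec}), $a_i=(s-1)c_i$ for all $i$, and $c_D=T$. By (\ref{ci}) and (\ref{last}), $c_i=\frac{s^{2i}-1}{s^2-1}$ for all $i$. Now apply Lemma \ref{dual}.
\end{proof}

Lemma \ref{key} is not available for diameter three. There we use the integrality of a multiplicity instead.

\begin{lemma}\label{d3}
If $D=3$, then $\gamma_2=1$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_2$, $q=q_2$ and $\delta=s-\gamma$. Then
\[
q=\frac{\delta+1}\gamma,\qquad sq-1=(q+1)\delta,\qquad s^2q+1=(q+1)(s\delta+\gamma).
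\]

\emph{Step 1: the spectrum.}
Equation (\ref{last}) reads $T(sq-1)=s^4q^2-1$. Hence $\delta>0$ and
\begin{equation}\label{Tfac}
\gamma\delta T=\big(s^2(\delta+1)-\gamma\big)(s\delta+\gamma).
\end{equation}
Put
\[
z=\frac{s^3q-1}{sq-1}=s^2+\frac{\gamma(s-1)}\delta .
\]
Then $t=sqz$, and (\ref{c2}) gives $c_2=(q-1)z/\delta$. In particular $q>1$, that is, $\delta\geq\gamma$.

From (\ref{rec}) we get $a_2=T(\gamma-1)+c_2\delta$ and $a_3=T\delta$. The four distinct eigenvalues of $\Gamma$ have sum $a_1+a_2+a_3$. So they are
\[
k,\qquad\theta=-T,\qquad\theta'=qz-1,\qquad\theta''=s-z .
\]
Being a rational algebraic integer, $z$ is an integer.

Let $m_j$ be the multiplicity of $\theta_j$. Comparing coefficients of $A_3$ in $E_j=\prod_{l\neq j}\frac{A-\theta_lI}{\theta_j-\theta_l}$ shows that $m_ju_3(\theta_j)\prod_{l\neq j}(\theta_j-\theta_l)$ does not depend on $j$. Hence $\theta'$ has multiplicity
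\[
m'=-\frac{(k-\theta)(k-\theta'')}{u_3(\theta')(\theta'-\theta)(\theta'-\theta'')}.
\]
By Lemma \ref{frame}, $u_3(\theta')=-\frac{q-1}{(s-1)s^3q^2}$. Moreover, $k-\theta=(s+1)T$, $k-\theta''=(s^2q+1)z$, $\theta'-\theta=(s+1)qz$ and $\theta'-\theta''=(q+1)(z-\gamma)$. Thus
\begin{equation}\label{mult}
m'=\frac{T(s\delta+\gamma)(s-1)s^3(\delta+1)}{(\delta+1-\gamma)(z-\gamma)} .
\end{equation}

\emph{Step 2: integrality of $z$ and $c_2$.}
Suppose that $\gamma\geq2$. Write $\gamma-1=gh$ and $\delta=ge$, where $g=\gcd(\gamma-1,\delta)$. Then $1\leq h<e$, $\gcd(e,h)=1$ and $s-1=g(e+h)$, and
\[
z=s^2+\frac{\gamma(e+h)}e,\qquad c_2=\frac{(e-h)z}{e\gamma}.
\]
The first equation gives $e\mid\gamma$, so $e\mid s$. The second then gives $e^2\mid z$, and so $e^3\mid\gamma$ by the first.

Write $\gamma=e^3f$ and $s=eS$. Then $S=e^2f+g$ and $gh=e^3f-1$. So $g$, $h$ and $S$ are coprime to $ef$, and
\begin{equation}\label{Sh}
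Sh=fe^2(e+h)-1,\qquad c_2=\frac{(e-h)\big(S^2+f(e+h)\big)}{e^2f}.
\end{equation}
It follows that
\[
f\mid e-h,\qquad e^2\mid S^2+f(e+h).
\]
Multiplying the last expression by $h$ and using $Sh\equiv-1\pmod{e^2}$, we find an integer $L$ with
\begin{equation}\label{L}
S=Le^2+fh(e+h),\qquad\text{and hence}\qquad Le^2h=f(e+h)(e^2-h^2)-1 .
\end{equation}
In particular $L\geq1$. Finally, $z-\gamma=e^3Y$, where
\[
Y=\frac{S^2+fh}{e}
\]
is an integer congruent to $-f$ modulo $e$. As $f\mid e-h$, the numbers $e$ and $f$ are coprime. So $Y$ is coprime to $e$, and it is also coprime to $f$. Thus $\gcd(Y,\gamma)=1$.

\emph{Step 3: integrality of $m'$.}
By (\ref{mult}), $Y$ divides $T(s\delta+\gamma)(e+h)S^3(\delta+1)$. A prime dividing both $Y$ and $s\delta+\gamma$ divides
\[
s(s\delta+\gamma)-\delta(z-\gamma)=\gamma(\delta+1),
\]
and so divides $\delta+1$. This is impossible, as $s\delta+\gamma=(s-1)(\delta+1)+1$. Hence $\gcd(Y,s\delta+\gamma)=1$.

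Next, $(e+h)(\delta+1)=e^2S+h$ and $S^2\equiv-fh\pmod Y$. So
\[
(e+h)S^3(\delta+1)\equiv-fh(hS-e^2fh)=-fgh^2\pmod Y .
\]
We conclude that
\begin{equation}\label{Ydiv}
Y\mid Tgh^2 .
\end{equation}

Modulo $\gcd(Y,g)$ we have $S\equiv e^2f$ and $e^3f\equiv1$. So $0\equiv S^2+fh\equiv f(e+h)$, and (\ref{L}) gives $Le^2\equiv fe^2$. Thus
\begin{equation}\label{gcdg}
\gcd(Y,g)\ \text{ divides both }\ e+h\ \text{ and }\ L-f .
\end{equation}

Now work modulo $\gcd(Y,T)$. From $\gamma T=s(\delta+1)z+\gamma$ and $z\equiv\gamma$ we get $s(\delta+1)\equiv-1$. From (\ref{Tfac}) we get $s^2(\delta+1)\equiv\gamma$. So $s\equiv-\gamma$, that is, $S\equiv-e^2f$. Then $S^2\equiv-fh$ gives $e^4f\equiv-h$ and $e^2S\equiv h$. Multiplying the first equation of (\ref{Sh}) by $e^2$, we obtain $e^2+eh+2h^2\equiv0$. By (\ref{L}), $Le^2\equiv-f(e^2+eh+h^2)\equiv fh^2$. Therefore
\[
e^4(4L^2+3Lf+f^2)\equiv f^2(e^2+eh+2h^2)(e^2-eh+2h^2)\equiv0,
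\]
and so
\begin{equation}\label{gcdT}
\gcd(Y,T)\leq4L^2+3Lf+f^2<(2L+f)^2 .
\end{equation}

\emph{Step 4: $Y$ is too large.}
First let $L=f$. Then $L=f=1$ by (\ref{L}), and $eY\equiv e^4\pmod h$, so $\gcd(Y,h)=1$. Now (\ref{Ydiv})--(\ref{gcdT}) give $Y\leq8(e+h)<16e$. But $S>2e^2$ by (\ref{Sh}), so $Y>4e^3\geq16e$, a contradiction.

So $L\neq f$. Put $\xi=h/e$. By (\ref{Sh}) and (\ref{L}), $fe^2\leq\xi S$ and $Le^2<(1-\xi^2)S$. Hence
\[
(2L+f)e^2<(2+\xi-2\xi^2)S\leq\tfrac{17}8S .
\]
By (\ref{Ydiv})--(\ref{gcdT}), $S^2<eY\leq e(2L+f)^2|L-f|h^2$. It follows that
\begin{equation}\label{big}
|L-f|h^2>\tfrac{64}{289}e^3>0.22\,e^3 .
\end{equation}

Recall that $f\leq e-h$. If $L<f$, then $|L-f|h^2<\xi^2(1-\xi)e^3\leq\frac4{27}e^3$. If $L>f$, then (\ref{L}) gives $(L-f)e^2h=f(e^3-eh^2-h^3)-1<fe(e^2-h^2)$, so
\[
|L-f|h^2<\xi(1+\xi)(1-\xi)^2e^3\leq\tfrac{625}{3072}e^3<0.21\,e^3 .
\]
The middle inequality is the arithmetic-geometric mean inequality for $3\xi$, $1+\xi$, $2-2\xi$, $2-2\xi$. Both cases contradict (\ref{big}).
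\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
As $\Gamma$ is not bipartite, $-k$ is not an eigenvalue, so $a_1\neq0$. As $\Gamma$ is not complete, $-k/s\neq-1$. So we are in the case $\mu=0$ above. By Lemmas \ref{g1} and \ref{d3}, we may assume that $\gamma_2\geq2$ and $D\geq4$.

Then $q_2\leq\frac{s-1}2$. With $q_1=s$, inequality (\ref{keyineq}) becomes
\[
s<q_2+\frac{s+1}{sq_3}.
\]
If $\gamma_3<s$, then $q_3\geq\frac2{s-1}$, and the right-hand side is at most $\frac{s-1}2+\frac{s^2-1}{2s}<s$. Hence $\gamma_3=s$, and $q_i=1/s$ for all $i\geq3$. By Lemma \ref{end}, $\Gamma$ is antipodal and $q_0q_1\cdots q_{D-1}=1$. So $q_2=s^{D-5}$, and $q_2<s$ forces $D\in\{4,5\}$.

Suppose that $D=4$. Then $q_2=1/s$, and (\ref{c2}) gives $t=s^2$ and $k=s(s^2+1)$. Let $W\neq0$ be the space of vectors that sum to zero on every antipodal class. It is $A$-invariant. The orthogonal projection onto $W$ is a combination of $I$ and $A_4$, so $A$ has trace zero on $W$. Each set $\Gamma_2(x)$ is a union of antipodal classes, so $A^2-a_1A-kI=c_2A_2$ vanishes on $W$. If $X^2-a_1X-k$ were irreducible over $\mathbb Q$, the trace of $A$ on $W$ would be $\frac12a_1\dim W\neq0$. So its positive root is an integer, say $s+j$, and
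\[
j(j+s+1)=s^3,\qquad j>0 .
\]
The two factors are coprime, since a common divisor divides both $s+1$ and $s^3$. Thus $j=e^3$, $j+s+1=f^3$ and $s=ef$ for some integers $f>e\geq1$. But then $ef+1=f^3-e^3\geq e^2+ef+f^2$, which is absurd.

Therefore $D=5$, and $\Gamma$ is a $2$-cover by Lemma \ref{end}, so $b_i=c_{5-i}$. From $q_2=1$ we get $s=2\gamma_2-1$, and (\ref{c2}) gives $t=s(s^2+s+1-c_2)$. Equation (\ref{rec}) for $i=2$ gives
\[
b_2=\tfrac12(s+1)(T-c_2)=\tfrac12(s+1)^2(s^2+1-c_2).
\]
Since $b_2>0$, we have $c_2\leq s^2$. This is case (ii).
\qed

\medskip
\noindent{\bf Remark.}
In case (ii) we have $c_3=b_2>1$ and $b_2\neq s(T-c_2)$, so $a_2\neq c_2a_1$. By a theorem of Hiraki \cite{H} (see \cite[Lemma 2.4]{KQ}), such a graph is not $2$-bounded. We know of no example.

\medskip
Combining Lemma \ref{minus1}, Proposition \ref{conn} and Theorem \ref{main1}, we obtain the following.

\begin{corollary}\label{neg}
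Let $\Gamma$ be a distance-regular graph with $D\geq4$ and $a_1\neq0$ that has a light tail corresponding to a negative eigenvalue. Then $\Gamma$ is a dual polar graph $^2A_{2D-1}(r)$, or $\Gamma$ is antipodal with $D=4$, or $\Gamma$ is as in Theorem \ref{main1}(ii).
\end{corollary}

\section{Proof of Theorem \ref{main2}}

We return to the setting of Section 3, now with $D\geq6$ and $\theta\geq0$. By Lemma \ref{kappa}, $\theta=\theta_1>0$. So $0<\eta<a/2$, and $(u_i)$ is strictly decreasing. Put
\[
b=\frac{b_1}{\theta_1+1},\qquad n=b+1=-\zeta,\qquad M=a-\eta .
\]
Since $0<\eta<a$, the local graphs are primitive, and $\mu\geq1$. By Lemma \ref{local} and (\ref{kap}),
\begin{equation}\label{par}
\begin{gathered}
a=n\eta+\mu,\qquad M=b\eta+\mu,\qquad\lambda=\mu+\eta-n,\\
u_1=\frac\eta M,\qquad u_2=\frac{\eta-\mu}{bM}.
\end{gathered}
\end{equation}
As for any strongly regular graph, $k\mu=(a-\eta)(a-\zeta)=M(a+n)$.

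Our aim is to show that $b=1$. The claw bound and complete multipartite $\mu$-graphs have been used on related problems in \cite{JMT,KLLLLT,KAGL}, under regularity assumptions on triples of vertices that are not available here.

\begin{lemma}\label{u3}
We have $u_2>u_3\geq0$ and $\eta>\mu$, and $\eta$ and $b$ are positive integers.
\end{lemma}

\begin{proof}
By (\ref{kap}),
\[
\kappa_3=\eta-\frac{(a-2\eta)u_3}{u_2-u_3},\qquad a-\kappa_4=\eta+\frac{(a-2\eta)u_3}{u_3-u_4}.
\]
As $D\geq6$, Lemma \ref{kappa} gives $\kappa_3\leq a-\kappa_4$. Hence $u_3\geq0$. So $u_2>0$, and $\eta>\mu$ by (\ref{par}). A conference graph has $\mu=\eta(\eta+1)$. So the local graphs are not conference graphs, and their eigenvalues are integers.
\end{proof}

\begin{lemma}\label{multi}
Every $\mu$-graph of $\Gamma$ is complete multipartite (possibly complete), and $c_2\leq\mu+n$.
\end{lemma}

\begin{proof}
Let $d(x,w)=2$, let $\Delta$ be the local graph at $x$, and put $C=\Gamma(x)\cap\Gamma(w)$. The graph on $C$ is regular of valency $\kappa_2=\mu$. Let $z,z'\in C$ be distinct and non-adjacent, and suppose that they have a common neighbour $y$ in $\Delta$ outside $C$. Then $d(w,y)=2$, and (\ref{edge}) gives
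\[
\sum_{v\in\Gamma(x)\cap\Gamma(y)}\ip{\hat v}{\hat w}=2\eta u_2 .
\]
Every term is non-negative by Lemma \ref{u3}. The vertices $z$ and $z'$ contribute $2u_1$, and $u_1>bu_2$ by (\ref{par}). At least $2\lambda-(\mu-1)$ other vertices $v$ are adjacent to $z$ or $z'$, and each contributes at least $u_2$. So
\[
2\eta>2b+2\lambda-\mu+1=2\eta+\mu-1,
\]
a contradiction.

Thus all $\mu$ common neighbours of $z$ and $z'$ in $\Delta$ lie in $C$, so $z$ and $z'$ have the same neighbours in $C$. Hence $C$ is complete multipartite, with at least two parts, each of size $c_2-\mu$. It has the eigenvalue $-(c_2-\mu)$, and interlacing in $\Delta$ gives $c_2-\mu\leq n$.
\end{proof}

\begin{lemma}\label{ratio}
If $b\geq2$, then $\eta/\mu>b^2-b+3-\frac2{b+1}$.
\end{lemma}

\begin{proof}
Let $d(x,w)=2$. By Lemma \ref{frame}, and since $u_3(u_3-u_2)\leq0$,
\[
\Lambda(1-u_2^2)-ku_1(1-u_1)u_2^2=\sum_{z\sim x}\ip{\hat z}{\hat w}\big(\ip{\hat z}{\hat w}-u_2\big)\leq c_2u_1(u_1-u_2).
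\]
Here $\Lambda=(\eta+n)(u_1-u_2)$ and $1-u_1=b(u_1-u_2)$. Dividing by $u_1-u_2$ and using Lemma \ref{multi}, we get
\[
\eta+n-(\eta+n+bku_1)u_2^2\leq(\mu+n)u_1 .
\]
By (\ref{par}) and $k\mu=M(a+n)$, we have $\eta+n+bku_1=n(\eta+1)M/\mu$. Substituting the values of $u_1$ and $u_2$ gives
\[
n(\eta+1)(\eta-\mu)^2\geq\mu b^2\big(b\eta^2+n(b-1)\eta+n\mu\big)>\mu b^3\eta(\eta+1),
\]
where the last step uses $n(b-1)\geq b$. So $Z=\eta/\mu>1$ satisfies
\[
Z+\frac1Z>2+\frac{b^3}{b+1}=b^2-b+3-\frac1{b+1}.
\]
This implies first that $Z>b+1$, and then the stated bound.
\end{proof}

\begin{proposition}\label{b1}
We have $b=1$.
\end{proposition}

\begin{proof}
Suppose that $b\geq2$, and let $\Delta$ be a local graph.

First let $\mu=1$. By Lemma \ref{ratio}, $\eta\geq b^2-b+3$, so $\lambda+1=\eta-b+1\geq b^2-2b+4\geq2b$. Each edge of $\Delta$ lies in a unique maximal clique, which has size $\lambda+2$. Each vertex lies in
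\[
R=\frac a{\lambda+1}=n+\frac{b^2}{\lambda+1}
\]
maximal cliques. If $N$ is the vertex-clique incidence matrix, then $NN^T-RI$ is the adjacency matrix of $\Delta$. As $R>n$, the matrix $NN^T$ is positive definite. So there are at least as many cliques as vertices, that is, $R\geq\lambda+2\geq2b+1$. This contradicts $R\leq b+1+b/2$.

Now let $\mu\geq2$. By Lemma \ref{ratio}, $Z=\eta/\mu$ exceeds $\frac12b(b+1)$, and so
\begin{align*}
\eta-\tfrac12b(b+1)(\mu+1)+1&\geq2Z-\tfrac32b(b+1)+1\\
&>\tfrac12(b^2-7b+14)-\tfrac4{b+1}\geq0 .
\end{align*}
By Lemma \ref{claw}, $\Delta$ is the point graph of a partial geometry with $\alpha=n-1\geq2$ or $\alpha=n\geq3$. Take a line $K$ and a point $y\notin K$, and let $z_1,\ldots,z_\alpha$ be the neighbours of $y$ on $K$.

We claim that each neighbour $v\notin K$ of $y$ in $\Delta$ is adjacent to at least $\alpha-1$ of the $z_i$. This is clear if all $\alpha$ neighbours of $v$ on $K$ are among the $z_i$. Otherwise $v$ is adjacent to a point $y'\in K$ with $y'\not\sim y$. Then $v$ and the clique $\{z_1,\ldots,z_\alpha\}$ lie in the $\mu$-graph $\Gamma(y)\cap\Gamma(y')$. This graph is complete multipartite by Lemma \ref{multi}, and the claim follows.

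If $\alpha=n-1$, let $K'$ be the line through $y$ that misses $K$. Counting edges between $K'\setminus\{y\}$ and $\{z_1,\ldots,z_\alpha\}$ gives
\[
(\eta+\alpha)(\alpha-1)\leq\alpha(\alpha-1).
\]
If $\alpha=n$, let $K'$ be the line through $y$ and $z_1$. Counting edges between $K'\setminus\{y,z_1\}$ and $\{z_2,\ldots,z_\alpha\}$ gives
\[
(\eta+\alpha-1)(\alpha-2)\leq(\alpha-1)(\alpha-2).
\]
Both inequalities contradict $\eta>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}
Let $\theta$ be the eigenvalue of the light tail. If $\theta<0$, then $\Gamma$ is $^2A_{2D-1}(r)$ by Corollary \ref{neg}.

If $\theta\geq0$, then $\theta_1=b_1-1$ by Proposition \ref{b1}, and $c_2>\mu\geq1$. By Lemma \ref{terw}(ii), $\Gamma$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube. The local graphs of $\Gamma$ are connected and strongly regular, whereas Hamming and Doob graphs of diameter $D\geq 6$ have disconnected local graphs. The Johnson graph $J(N,D)$ is locally the $D\times(N-D)$ grid, which is strongly regular only for $N=2D$. The halved cubes of diameter $D$ are the halved $2D$-cube and the halved $(2D+1)$-cube. This completes the proof.
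\qed

\end{document}
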